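\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array}
\newcommand{\G}{\bar{G}}
\newcommand{\bH}{\bar{H}}
\newcommand{\bT}{\bar{T}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

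\title[$2$-elusive actions of exceptional groups]{A short proof of the classification of $2$-elusive actions of exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Korhonen determined, up to some open cases in $E_8(q)$, the maximal subgroups of almost simple exceptional groups of Lie type that meet every class of involutions in the socle. Their proof makes extensive use of a computer. Starting from the same classification of maximal subgroups, we give a short proof by hand. The main tools are the $2$-rank, lifts of involutions from the Weyl group, and a version of Scott's inequality for wildly ramified covers. We correct three entries in their tables and remove four of their open cases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{derangement} is a permutation that fixes no point. Jordan observed that every finite transitive group of degree at least $2$ has one, and Fein, Kantor and Schacher \cite{FKS} proved that it can be chosen to have prime power order. Prime order is not always attainable. Following \cite{BGW}, a transitive group on $\Omega$ is \emph{$r$-elusive} if the prime $r$ divides $|\Omega|$ and all elements of order $r$ have fixed points. The study of primitive $r$-elusive groups is reduced to the almost simple case in \cite{BGW}, where alternating and sporadic socles are also dealt with. Classical socles are treated in \cite{BG,BG2}.

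Burness and Korhonen \cite{BK} treated the exceptional groups for $r=2$. They identify the classes of explicit involutions in the maximal subgroups, often with {\sc Magma}, and they handle many almost simple subgroups by a computer enumeration of feasible Brauer characters. Here we give a proof that needs neither kind of computation.

Throughout, $G$ is almost simple, with socle an exceptional group of Lie type $T=(\G_\s)'$ over $\mathbb{F}_q$. Here $\G$ is a simple adjoint algebraic group in characteristic $p$ and $\s$ is a Steinberg endomorphism. We let $H$ be a core-free maximal subgroup of $G$, and we put $H_0=H\cap T$ and $\Omega=G/H$.

\begin{defn}\label{d:c}
As in \cite{BK}, we write $H\in\cC$ if $H$ is
\begin{itemize}
\item[(I)] $N_G(\bH_\s)$, where $\bH$ is maximal among the proper closed subgroups of positive dimension in $\G$ that are stable under $\s$ and $H$;
\item[(II)] a subfield subgroup or a twisted version of $G$;
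\item[(III)] an exotic local subgroup; or
\item[(IV)] the Borovik subgroup of $E_8(q)$, with socle $\Alt_5\times\Alt_6$.
\end{itemize}
Otherwise we write $H\in\cS$, and then $H$ is almost simple \cite{Bor,LS90}. We keep the conventions of \cite{BK} for the smallest groups: $\cS$ is empty for $G_2(2)'$ and ${}^2G_2(3)'$, and for ${}^2F_4(2)'$ it consists of the almost simple maximal subgroups.
\end{defn}

\begin{theorem}\label{t:main}
Assume that $|\Omega|$ is even.
\begin{itemize}
\item[(i)] For $H\in\cC$, the group $T$ fails to be $2$-elusive precisely in the cases of Table~\ref{tab:A}.
\item[(ii)] For $H\in\cS$ and $T\ne E_8(q)$, the group $T$ is $2$-elusive precisely in the cases of Table~\ref{tab:B}.
\item[(iii)] Suppose that $T=E_8(q)$ is $2$-elusive and $H\in\cS$. Then $p$ is odd, and either $H$ has socle $\LL_2(p^e)$ with $7\le p^e\le 2621$, or $(H_0,p)$ is in Table~\ref{tab:C}.
\end{itemize}
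\end{theorem}

\begin{remk}
This is the main theorem of \cite{BK}, with the following changes.

(a) Three entries of Table A in the arXiv version of \cite{BK} need correction, and are marked $\dagger$ in our table.
\begin{itemize}
\item The subgroup ${}^3D_4(q).3<F_4(q)$ belongs in the table for even $q$ too, as the proof in \cite{BK} already shows.
\item The subgroup $(\LL_2(q^3)\times{}^3D_4(q)).3<E_7(q)$ belongs there only for even $q$. For odd $q$, the element used in \cite{BK} to represent the involutions of $\LL_2(q^3)$ is trivial in $T$.
\item The subgroup $\LL_2(q)\times G_2(q)<E_7(q)$, with $q$ odd, must be added. It has no involution of type $E_6T_1$.
\end{itemize}
The last two are verified in Proposition~\ref{p:e7c}. We also write the Ree subgroup of $F_4(q)$ as ${}^2F_4(q)$, over the same field.

(b) Part (iii) is stronger than in \cite{BK}. The cases $H_0=\PGL_2(r)$ with $(r,p)=(7,3)$, $(11,5)$, $(13,7)$, and with $r=9$ and $p\ge7$, are left open there and are excluded here.
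\end{remk}

Section~\ref{s:prel} contains the tools. Parabolic subgroups and subgroups of type (II) occupy Sections~\ref{s:par} and~\ref{s:sub}. The remaining subgroups are treated by socle in Sections~\ref{s:low}--\ref{s:e8}, and the tables are in Section~\ref{s:tab}.

As in \cite{BK}, many negative cases are settled by counting classes. Three observations replace the computations. First, for odd $p$, a subgroup of $F_4$, $E_6$ or $E_8$ of large enough $2$-rank meets every class of involutions, however it is embedded. Second, an involution in the Weyl group determines a class of $\G$, and Lang's theorem places a member of that class in $H_0$. (For the central involution, compare \cite{BT}.) Third, the socle of a member of $\cS$ fixes no nonzero vector in the Lie algebra, and an Euler characteristic then forces its elements to have small centralizers. This is Scott's argument \cite{Scott}, which we apply to the Deligne--Lusztig curves of $\PGL_2(r)$ and $\UU_3(3)$. Gross \cite{Gross} used the same curves to construct rigid local systems with finite monodromy in complex Lie groups. Our arguments with elementary abelian $2$-subgroups of $E_8$ are in the style of \cite{CG,CLSS}.

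We assume standard tables of classes and characters, and the known results on maximal subgroups. The latter include Craven's lists of composition factors for three socles in $E_8$, recalled in Proposition~\ref{p:e8odd}. These results are also assumed in \cite{BK}, and some of them were obtained by computer.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
Call a subgroup of $T$ \emph{full} if it meets every $T$-class of involutions. When $|\Omega|$ is even, $T$ is $2$-elusive if and only if $H_0$ is full.

Let $K=\bar{\mathbb{F}}_q$, let $V$ be the Lie algebra of $\G$, and let $\chi$ be its Brauer character. A \emph{trace} is always a value of a Brauer character. For an element or subgroup $X$ of $\G$ we put
\[
f(X)=\dim C_V(X),\qquad C(X)=C_{\G}(X).
\]
Then $f(X)\ge\dim C(X)$. If $X$ is a finite $p'$-group, then equality holds and $f(X)$ is the mean of $\chi$ on $X$. If also $p$ is odd and an involution $t$ normalizes $X$, then the trace of $t$ on $C_V(X)$ is the mean of $\chi$ on $tX$.

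We write $\Phi$ for the root system, $W$ for the Weyl group and $\alpha_i$ for the simple roots in Bourbaki's numbering. The elements $x_\alpha(c)$, $h_\alpha(c)$ and $n_\alpha$ are the usual Chevalley generators. Composition factors of restrictions of $V$ to algebraic subgroups come from \cite{LS04,Thomas}, and Jordan blocks from \cite{Law95}. Facts about individual simple groups come from \cite{Atlas,ModAt}.

\subsection{Involutions}\label{ss:inv}
If $T\ne G_2(2)'$, then the classes of involutions in $T$ correspond bijectively to the $\s$-stable classes of involutions in $\G$; see \cite{AS}, \cite[Chapter 22]{LSbook} and \cite[Table 4.5.1]{GLS}. The groups ${}^2B_2(q)$, ${}^2G_2(q)'$ and $G_2(2)'$ have one class. The other groups are described in Table~\ref{tab:inv}. Every involution of ${}^2F_4(2)$ lies in ${}^2F_4(2)'$.

\begin{table}[ht]
\[
\begin{array}{lll}\hline
T & p=2 & p\text{ odd: centralizer (trace on }V)\\ \hline
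G_2(q) & A_1,\ \tilde A_1 & \text{one class}\\
{}^3D_4(q) & A_1,\ A_1^3 & \text{one class}\\
{}^2F_4(q)' & A_1\tilde A_1,\ (\tilde A_1)_2 & \\
F_4(q) & A_1,\ \tilde A_1,\ A_1\tilde A_1,\ (\tilde A_1)_2 & A_1C_3\ (-4),\ B_4\ (20)\\
E_6^\e(q) & A_1,\ A_1^2,\ A_1^3 & A_1A_5\ (-2),\ D_5T_1\ (14)\\
E_7(q) & A_1,\ A_1^2,\ (A_1^3)',\ (A_1^3)'',\ A_1^4 & A_1D_6\ (5),\ E_6T_1\ (25),\ A_7\ (-7)\\
E_8(q) & A_1,\ A_1^2,\ A_1^3,\ A_1^4 & A_1E_7\ (24),\ D_8\ (-8)\\ \hline
\end{array}
\]
\caption{Classes of involutions}\label{tab:inv}
\end{table}

Suppose $p=2$. Apart from $(\tilde A_1)_2$, each label names a Levi subsystem, and the class contains the product of the corresponding root elements. In $E_n$, a set of at most three orthogonal roots is a Levi subsystem. So is a set of four, unless their sum is twice a root, in which case they lie in a $D_4$. In $E_7$, the triple $(A_1^3)'$ lies in a $D_4$, while $(A_1^3)''=\{\alpha_2,\alpha_5,\alpha_7\}$ is the orthogonal complement of a $D_4$. In $F_4$, two orthogonal roots of equal length span a $B_2$, and the product of root elements in two such commuting subgroups $A_1$ lies in $(\tilde A_1)_2$.

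We use two further facts for $p=2$.
\begin{itemize}
\item The long root elements of the folded subgroups $F_4<E_6$, $C_3<A_5$ and $G_2<D_4$ are root elements of the larger group. Their short root elements have types $A_1^2$, $A_1^2$ and $A_1^3$ respectively.
\item A root element has the same centralizer as its root subgroup. If the product of two long root elements has odd order greater than $1$, then their root subgroups generate a root $\SL_2$ \cite{AS}.
\end{itemize}

\begin{lem}\label{l:rank}
Let $p$ be odd. A subgroup of $F_4(q)$ or $E_6^\e(q)$ of $2$-rank at least $4$ is full. So is a subgroup of $E_8(q)$ of $2$-rank at least $6$.
\end{lem}

\begin{proof}
Suppose that all involutions of an elementary abelian group of order $2^k$ have trace $\tau$ on a module of dimension $n$. Then $\tau+(n-\tau)/2^k$ is the dimension of the fixed space. The two classes give $(n,\tau)=(26,2),(26,-6)$ for $F_4$ and $(27,3),(27,-5)$ for $E_6$, after lifting to the simply connected group. For $E_8$ they give $(248,24),(248,-8)$. With $k=4,4,6$ respectively, the dimension would be fractional or negative.
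\end{proof}

\subsection{Subgroup structure}
We take the possibilities for $H_0$ from the following sources, and recall them where they are used: \cite{BHR,Mal91,Wil} for the groups of low rank, \cite{CrF4} for $F_4$, $E_6^\e$ and an addition to \cite{Mal91}, \cite{CrE7} for $E_7$, and \cite{CLSS,CST,LSS,LS04} for the collection $\cC$ in general. In case (I) we have $H_0=\bH_\s\cap T$.

If $H\in\cS$, then $H$ normalizes no proper $\s$-stable closed subgroup of positive dimension. Suppose also that $\G=E_8$, or that $p$ is odd and $\G=F_4$ or $E_7$. Then $V$ is irreducible and self-dual, and the socle $S$ of $H$ satisfies
\begin{equation}\label{e:nofix}
f(S)=0
\end{equation}
by \cite[Proposition 4.5]{CrPSL2}.

\subsection{Subgroups of maximal rank}
In this subsection $T$ has more than one class of involutions, and $\bH$ is reductive of maximal rank. Choose a $\s$-stable maximal torus $\bT\le\bH$, and let $\Psi\subseteq\Phi$ be the root system of $\bH^\circ$. Then $W_H=N_{\bH}(\bT)/\bT$ is the stabilizer of $\Psi$ in $W$. In particular $-1\in W_H$ whenever $-1\in W$.

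Except for ${}^2F_4$, the map $\s$ acts on the root lattice as $qw$ with $w\in\Aut(\Phi)$, and it fixes exactly those elements of $W$ that commute with $w$. We call $H$ \emph{standard} if $\bT$ can be chosen with $w=\pm1$. In that case $\s$ fixes all of $W$ and all the involutions of $\bT$.

Let $s\in W$ be an involution. The roots negated by $s$ span its $(-1)$-eigenspace and form a Levi subsystem, which we call the \emph{type} of $s$. Let $L_s$ be the corresponding semisimple subgroup, with maximal torus $T_s=\bT\cap L_s$. The lifts of $s$ to $L_s$ form a coset of $T_s$, and they are all conjugate because $s$ inverts $T_s$. We write $[s]$ for their $\G$-class. If $-1\in W$, then $[-1]$ consists of involutions, which have trace $-\dim\bT$ when $p$ is odd.

\begin{lem}\label{l:weyl}\leavevmode
\begin{itemize}
\item[(i)] If $s\in W_H$ is fixed by $\s$ and $[s]$ consists of involutions, then $H_0$ meets $[s]$.
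\item[(ii)] Let $p=2$. Then $[s]$ consists of involutions, and it contains every involution of $N_{\G}(\bT)$ with image $s$. If the type of $s$ is a label in Table~\ref{tab:inv}, then $[s]$ is the class with that label. In $F_4$, type $B_2$ gives $(\tilde A_1)_2$. For $\G=D_4,F_4,E_8$, the class $[-1]$ is $A_1^3,A_1\tilde A_1,A_1^4$ respectively.
\item[(iii)] Suppose that $-1\in W$, and that $\Psi$ has full rank and all its components have type $A_{2k}$. Then all involutions in the coset of $\bH^\circ$ given by $-1$ lie in $[-1]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) In the simply connected cover of $\G$, the lifts of $s$ to $L_s$ form a $\s$-stable coset of a torus. By Lang's theorem this coset has a fixed point, and its image lies in $H_0$.

(ii) Squaring is bijective on $\bT$, so $\bT=T_s\times C_{\bT}(s)$. A lift $n\in L_s$ both inverts and centralizes $n^2\in T_s$, so $n^2=1$. For $t_1\in T_s$ and $t_2\in C_{\bT}(s)$ we then have $(nt_1t_2)^2=t_2^2$. This proves the first sentence. The next two follow because $n_\alpha$ and $x_\alpha(1)$ are conjugate in the root $\SL_2$. Finally, a lift of $-1$ has at least $|\Phi|/2$ Jordan blocks of size $2$ on $V$, and this identifies its class.

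(iii) The group $\PGL_{2k+1}(K)$ has one class of involutory graph automorphisms in every characteristic, and $Z(\bH^\circ)$ has odd order.
\end{proof}

For $\G=E_7$ and $p$ odd, we fix some notation. As a module for the subsystem subgroup $A_1^3D_4$, the space $V$ is the sum of the Lie algebra of this subgroup and three modules $2\otimes2\otimes8$. Let $a$ be a noncentral involution of $D_4=\mathrm{Spin}_8$. It has trace $-4$ on the Lie algebra of $D_4$ and trace $0$ on each $8$-dimensional module. Let $b\in A_1^3$ have eigenvalues $\pm\sqrt{-1}$ in each factor. Then $b$ is an involution of $\G$, and
\begin{equation}\label{e:abc}
\chi(a)=9-4=5,\qquad \chi(b)=-3+28=25,\qquad \chi(ab)=-3-4=-7.
\end{equation}
So $a$, $b$ and $ab$ represent the three classes. In the simply connected cover, the lifts of $b$ and $ab$ square to the central involution.

\begin{lem}\label{l:d4}
Let $p$ be odd and $\G=E_7$ or $E_8$. If $W_H$ contains a $\s$-fixed involution $s$ of type $D_4$, then $H_0$ is full.
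\end{lem}

\begin{proof}
The lifts of $s$ to $L_s=\mathrm{Spin}_8$ are noncentral involutions, so they are conjugate to $h_\alpha(-1)$ for a root $\alpha$. Thus $[s]$ is the class $A_1D_6$ or $A_1E_7$. Next, $[-1]$ is the class $A_7$ or $D_8$. In $E_7$, the involution $-s$ has type $(A_1^3)''$, so $[-s]$ is the class of $b$. Now apply Lemma~\ref{l:weyl}(i).
\end{proof}

\subsection{Fixed spaces}
For a semisimple group $X$ with exponents $e_i$, put
\[
d_m(X)=\sum_i\big(2\lfloor e_i/m\rfloor+1\big).
\]
Lawther \cite{Law05} proved that, in every characteristic, an element of $X/Z(X)$ of order dividing $m$ has a centralizer of dimension at least $d_m(X)$. Consequently
\begin{equation}\label{e:law}
f(g)\ge d_{|g|}(\G),\qquad\text{and}\qquad f(g)\ge d_m(X)\ \text{ if }g\in X\le\G\text{ and }g^m\in Z(X).
\end{equation}

\begin{lem}\label{l:gos}
Suppose that $V$ is self-dual, of dimension $n$, and that $L<\G$ satisfies $f(L)=0$.
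\begin{itemize}
\item[(i)] Let $L=\LL_2(r)$ or $\PGL_2(r)$, where $p\nmid r$. Let $B=U{:}D$ be a Borel subgroup of $L$ and let $A$ be a nonsplit maximal torus. Then
\[
f(A)+f(B)\le\frac{n-f(U)}{|D|}\qquad\text{and}\qquad f(A)+f(D)\le\frac{2(n-f(U))}{|D|}.
\]
\item[(ii)] Let $L=\UU_3(3)$, where $p\ne3$. Let $B=U{:}8$ be a Borel subgroup, let $Z=Z(U)$, and let $A$ be a subgroup of order $7$. Then
\[
f(A)+f(B)\le\frac{n-f(U)}{8}+\frac{n-f(Z)}{24}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $L$ act faithfully on a connected smooth projective curve over an algebraically closed field of characteristic different from $p$, with quotient $\mathbb{P}^1$. The module $V$ is defined over a finite field, and gives a local system away from the branch points. Let $\mathcal F$ be its direct image on $\mathbb{P}^1$. Then $H^0(\mathcal F)$ and $H^2(\mathcal F)$ are the invariants and coinvariants of $L$ on $V$, so both vanish. The Grothendieck--Ogg--Shafarevich formula \cite{Ray} therefore reads
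\[
2n-\sum_y\sum_{i\ge0}\frac{|I_{y,i}|}{|I_{y,0}|}\big(n-f(I_{y,i})\big)=-\dim H^1(\mathcal F)\le0,
\]
where $y$ runs over the branch points and the $I_{y,i}$ are the lower ramification groups.

For (i), take the projective line over $\bar{\mathbb{F}}_r$. There are two nonregular orbits, namely $\mathbb{P}^1(\mathbb{F}_r)$ and its complement in $\mathbb{P}^1(\mathbb{F}_{r^2})$. Their ramification groups are $B,U,1$ and $A,1$. This gives the first inequality. Since $D$ permutes the nontrivial characters of $U$ freely, we have $f(D)=f(B)+(n-f(U))/|D|$, and the second follows.

For (ii), take the Hermitian curve $x^4+y^4+z^4=0$ in characteristic $3$. It has two nonregular orbits, with ramification groups $B,U,Z,Z,Z,1$ and $A,1$ (see \cite{Gross}).
\end{proof}

\section{Parabolic subgroups}\label{s:par}

If $T$ has one class of involutions, then $H_0$ is full, because the lists show that $|H_0|$ is always even. From now on we assume that $T$ has at least two classes.

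\begin{prop}
Let $H$ be parabolic. Then $H_0$ fails to be full if and only if $T=E_7(q)$, $q\equiv3\pmod4$ and $H_0=P_m$ with $m\in\{2,5,7\}$.
\end{prop}

\begin{proof}
If $p=2$, then $H_0$ contains a Sylow $2$-subgroup of $T$. Let $p$ be odd. For $T\ne E_7(q)$, Lemma~\ref{l:rank} applies to a torus of a Borel subgroup.

Let $T=E_7(q)$. In \eqref{e:abc} we may take $a=h_{\alpha_1}(-1)$. If $m\notin\{2,5,7\}$, take $b=n_{\alpha_2}n_{\alpha_5}n_{\alpha_7}$. If $q\equiv1\pmod4$, take $b=h_{\alpha_2}(i)h_{\alpha_5}(i)h_{\alpha_7}(i)$ with $i^2=-1$. In either case $a,b\in H_0$, so $H_0$ is full.

In the remaining cases, the $m$th fundamental weight defines a homomorphism to $\mathbb{F}_q^\times$ from the preimage of $H_0$ in $2.T$. It sends the central involution $h_{\alpha_2}(-1)h_{\alpha_5}(-1)h_{\alpha_7}(-1)$ to the nonsquare $-1$. So this involution is not a square in the preimage, and $H_0$ contains no conjugate of $b$.
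\end{proof}

\section{Subfield subgroups and twisted versions}\label{s:sub}

\begin{prop}
If $H$ has type {\rm(II)}, then $H_0$ is full, except when $H_0={}^2F_4(q)<F_4(q)$.
\end{prop}

\begin{proof}
Here $H_0=T\cap\G_{\s_0}$, where $\s$ is a power of $\s_0$. Outside the stated case, $\s_0$ stabilizes every $\s$-stable class of involutions, so $H_0$ meets each of them. In the stated case $H_0$ has two classes and $T$ has four.
\end{proof}

For the rest of the paper, $H$ is neither parabolic nor of type (II).

\section{The low rank groups}\label{s:low}

Here we only need to consider even $q$.

\begin{prop}
Theorem~\ref{t:main} holds for $T=G_2(q)$ and $T={}^3D_4(q)$.
\end{prop}

\begin{proof}
In $G_2(q)$, the subgroups $\SL_3^\pm(q).2$ and $\LL_2(q)^2$ are standard, and $W_H$ contains reflections of both kinds. They are full by Lemma~\ref{l:weyl}. Otherwise $q=4$ and $H_0=\LL_2(13)$ or $\mathrm{J}_2$. The first has one class of involutions. The permutation character $1+65+350$ on the cosets of $\mathrm{J}_2$ takes the values $32$ and $16$ on involutions, so $\mathrm{J}_2$ is full.

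In ${}^3D_4(q)$, the subgroups $G_2(q)$ and $\LL_2(q^3)\times\LL_2(q)$ contain $x_{\alpha_2}(1)$ and a conjugate of $x_{\alpha_1}(1)x_{\alpha_3}(1)x_{\alpha_4}(1)$, so they are full. If $\Psi=A_2$, then $\s$ fixes $-1$ and the reflections in $\Psi$, and Lemma~\ref{l:weyl} applies. The remaining subgroups are $\PGL_3^\pm(q)$ and the torus normalizers. Each has one class of involutions.
\end{proof}

\begin{prop}
Theorem~\ref{t:main} holds for $T={}^2F_4(q)'$.
\end{prop}

\begin{proof}
In ${}^2F_4(q)$, the classes $A_1\tilde A_1$ and $(\tilde A_1)_2$ have centralizers of orders $q^9|\SL_2(q)|$ and $q^{10}|{}^2B_2(q)|$. The first is prime to $q^2+1$ and the second is prime to $3$.

Each involution of $\SU_3(q).2$ or $\PGU_3(q).2$ commutes with an element of order $3$, so it lies in $A_1\tilde A_1$. Now ${}^2F_4(q)$ has one class of subgroups of order $3$, with normalizer $\SU_3(q).2$ \cite{Mal91}. Hence every involution that normalizes a subgroup of order $3$ lies in $A_1\tilde A_1$. This covers all involutions of $(q+1)^2{:}\GL_2(3)$, $3^{1+2}{:}\mathrm{D}_8$, $\LL_3(3).2$ and $\PGL_2(13)$. So none of these six groups is full. Nor are $\LL_2(25)$ and the normalizers of cyclic tori, which have one class of involutions.

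This leaves ${}^2B_2(q)\wr\Sym_2$, $(q\pm\sqrt{2q}+1)^2{:}[96]$ and $\Sp_4(q).2$. For $q=2$ the last two give $5^2{:}4\Alt_4$ and $\Alt_6.2^2$. Each meets $[-1]=A_1\tilde A_1$ by Lemma~\ref{l:weyl}. Each also has an involution that centralizes a nontrivial element of order dividing $q^2+1$: an involution swapping the two factors in the first two cases, and a graph-field automorphism in the third. So they are full.
\end{proof}

\section{The groups with socle $F_4(q)$}

\begin{prop}
Theorem~\ref{t:main} holds for $T=F_4(q)$ and $H\in\cS$.
\end{prop}

\begin{proof}
By \cite[Table 1]{CrF4}, either $H_0$ has one class of involutions, or it is ${}^3D_4(2).3$ $(p\ne2)$, $\PGL_2(13)$ $(p\ne2,13)$ or $\LL_4(3).2_2$ $(q=2)$. The first of these is full by Lemma~\ref{l:rank}.

For $\PGL_2(13)$, Lemma~\ref{l:gos} gives $f(A)+f(D)\le52/6$. Both terms are at least $4$. Every involution is conjugate into $A$ or $D$, so an involution of type $B_4$ would make one term at least $d_6(B_4)=d_7(B_4)=6$, by \eqref{e:law}. Hence $H_0$ is not full.

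The group $\LL_4(3).2_2=\mathrm{PO}_6^+(3)$ has two classes of reflections. They are its only involutions with centralizer of order divisible by $3^4$. In $F_4(2)$, only root involutions have this property. A graph automorphism of $T$ normalizes $H_0$ \cite[Table 1]{CrF4}, so one class consists of long root elements and the other of short root elements. Take a subgroup $\Sym_3$ generated by long ones and supported on a nondegenerate $3$-space. It commutes with reflections of both classes. These are long and short root elements of the centralizer $C_3$ of the root $\SL_2$ containing $\Sym_3$. Multiplying them by an involution of $\Sym_3$ gives elements of $(\tilde A_1)_2$ and $A_1\tilde A_1$. So $H_0$ is full.
\end{proof}

\begin{prop}
Theorem~\ref{t:main} holds for $T=F_4(q)$ and $H\in\cC$.
\end{prop}

\begin{proof}
Let $p$ be odd. The standard subgroups and $\PGL_2(q)\times G_2(q)$ are full by Lemma~\ref{l:rank}. The others are ${}^3D_4(q).3$, $G_2(q)$, $\mathrm{ASL}_3(3)$ and $\PGL_2(q)$. The first three have one class of involutions, and the last lies in an algebraic group $A_1$ with one class.

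Let $p=2$. If $H$ is standard and $\Psi\ne A_2\tilde A_2$, then $W_H$ contains $W(B_2)^2$. This has involutions of types $A_1$, $\tilde A_1$, $A_1\tilde A_1$ and $B_2$, so $H_0$ is full by Lemma~\ref{l:weyl}. In each of the following cases, which are all that remain, $H_0$ meets at most three classes.
\begin{itemize}
\item $\Psi=A_2\tilde A_2$. The involutions of $\bH^\circ$ lie in $A_1$, $\tilde A_1$ and $A_1\tilde A_1$, and the others lie in $[-1]=A_1\tilde A_1$ by Lemma~\ref{l:weyl}(iii).
\item $H_0={}^3D_4(q).3$. This has two classes.
\item $H_0=\Sp_4(q^2).2$. This has four classes, but its long and short root elements both lie in $(\tilde A_1)_2$, being diagonal in $\bH^\circ=B_2^2$.
\item $\bH^\circ=\bT$ and $H$ is not standard. Here $w$ has no real eigenvalue, so an involution commuting with $w$ has eigenspaces of even dimension. It therefore has type $A_1\tilde A_1$, $B_2$ or $F_4$, and Lemma~\ref{l:weyl}(ii) applies. \qedhere
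\end{itemize}
\end{proof}

\section{The groups with socle $E_6^\e(q)$}

\begin{prop}
Theorem~\ref{t:main} holds for $T=E_6^\e(q)$ and $H\in\cS$.
\end{prop}

\begin{proof}
By \cite[Tables 2, 3]{CrF4}, either $H_0$ has one class of involutions, or it is ${}^2F_4(2)$ $(p\ne2)$, $\mathrm{M}_{12}$ $(p=5)$, or one of $\Omega_7(3)<\mathrm{Fi}_{22}$ in ${}^2E_6(2)$. The first is full by Lemma~\ref{l:rank}.

The nontrivial irreducible $5$-modular characters of $\mathrm{M}_{12}$ of degree at most $27$ have degree $11$, with values $-1,3$ on involutions, or degree $16$, with values $4,0$. So no involution has trace $-5$ on the $27$-dimensional module, and $\mathrm{M}_{12}$ is not full.

The transpositions of a subgroup $\Sym_9<\Omega_7(3)$ have centralizer $2.\UU_4(3).2$, of order divisible by $3^6$. In ${}^2E_6(2)$, only root involutions have this property. Three disjoint subgroups $\Sym_3$ of $\Sym_9$ therefore lie in three commuting root subgroups $\SL_2$. Hence $\Omega_7(3)$ is full, and so is $\mathrm{Fi}_{22}$.
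\end{proof}

\begin{prop}
Theorem~\ref{t:main} holds for $T=E_6^\e(q)$ and $H\in\cC$.
\end{prop}

\begin{proof}
Consider the standard subgroups, and those of type $A_2(q^2)A_2^{-\e}(q)$, $F_4(q)$, $A_2^\e(q)G_2(q)$ and $C_4(q)$ $(p\ne2)$. For odd $p$ they are full by Lemma~\ref{l:rank}. Let $p=2$. In the standard cases, $W_H$ contains the reflections in three orthogonal roots, and Lemma~\ref{l:weyl} applies. The group $A_2(q^2)A_2^{-\e}(q)$ has involutions supported on one, two and three factors of $A_2^3$. The groups $F_4(q)$ and $A_2^\e(q)G_2(q)$ contain $G_2(q)$, which meets $A_1$ and $A_1^3$. They also contain root elements of a diagonal subgroup $A_2<A_2^2$, and these lie in $A_1^2$. So all these subgroups are full.

The remaining subgroups are those in Table~\ref{tab:A}. They have fewer classes of involutions than $T$, unless $\bH=A_2.2$ and $p\ge5$. In that case $V$ has composition factors of highest weights $11$, $41$ and $14$. An involution of $A_2$ has traces $0,-1,-1$ on them. A graph involution has trace $-2$ on the first and interchanges the other two. So all involutions have trace $-2$ on $V$.
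\end{proof}

\section{The groups with socle $E_7(q)$}

\begin{prop}
If $T=E_7(q)$ and $H\in\cS$, then $H_0$ is not full.
\end{prop}

\begin{proof}
By the current version of \cite[Theorem 1.1]{CrE7}, either $H_0$ is one of $\mathrm{M}_{12}$, $\mathrm{M}_{22}$, $\mathrm{HS}$, $\mathrm{Ru}$, $\UU_3(3)$, $\UU_3(8).3$ and $\UU_3(8).6$, or it has socle $\LL_2(r)$ with $r\in\{7,8,9,13,19,27,29,37\}$, where $p\ge5$ if $r=9$. So $H_0$ has at most two classes of involutions, unless $\Sym_6\le H_0\le\Aut(\Alt_6)$ and $p\ge5$. We show that in this case no involution $t\in H_0$ has type $E_6T_1$.

For $\LL_2(9)$, Lemma~\ref{l:gos} gives
\[
60=d_5(E_7)+d_4(E_7)\le(133-f(U))/2,
\]
so $f(U)\le13$. Summing over the four subgroups $\langle g\rangle$ of order $3$ in $U$, we get $\sum f(g)=3f(U)+133\le4\cdot43$. Since $d_3(E_7)=43$, equality holds, and every element $g$ of order $3$ has $C(g)^\circ=A_2A_5$.

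An involution $t\in\Sym_6$ inverts some such $g$, so it induces graph automorphisms on both $A_2$ and $A_5$. Its trace on $V$ equals its trace on $C_V(g)$, which is $-2+7$ or $-2-5$, and not $25$.

Any other involution $t$ lies in $\PGL_2(9)\le H_0$, in a torus $A$ of order $10$. If $t$ has type $E_6T_1$, then $f(A)\ge d_5(E_6)+1=17$. Also $f(D)\ge d_8(E_7)=17$. But Lemma~\ref{l:gos} gives $f(A)+f(D)\le(133-13)/4=30$.
\end{proof}

\begin{prop}\label{p:e7c}
Theorem~\ref{t:main} holds for $T=E_7(q)$ and $H\in\cC$.
\end{prop}

\begin{proof}
\emph{Case 1. $H$ is standard.} Here $\Psi$ is $A_1D_6$, $A_1^3D_4$, $A_1^7$, $A_7$, $E_6$, $A_2A_5$ or empty. Unless $\Psi=A_2A_5$, the group $W_H$ contains the reflections in four orthogonal roots of a $D_4$. So it has involutions of types $A_1$, $A_1^2$, $(A_1^3)'$ and $D_4$, and the negatives of the last two have types $A_1^4$ and $(A_1^3)''$. The system $A_2A_5$ contains $\alpha_1,\alpha_2,\alpha_5,\alpha_7$, and again all six types occur. Thus $H_0$ is full, by Lemma~\ref{l:weyl} if $p=2$ and by Lemma~\ref{l:d4} otherwise.

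\smallskip
\emph{Case 2. $H_0=(\LL_2(q^3)\times{}^3D_4(q)).3$, or $\bH=A_1F_4$ or $G_2C_3$.} In each case $H_0$ contains a subgroup $\LL_2(q)\times G_2(q)$ of $A_1^3D_4$, whose first factor is diagonal in $A_1^3$. For odd $p$ this subgroup contains conjugates of $a$, $b$ and $ab$, so $H_0$ is full by \eqref{e:abc}.

For $p=2$ it meets every class except possibly $A_1^2$. The short root elements of $F_4$ and $C_3$ supply that class, so the last two subgroups are full. In the first subgroup, the involutions of ${}^3D_4(q)$ lie in $A_1$ and $(A_1^3)'$. Every other involution acts freely on the $56$-dimensional module, since each summand of the restriction to $A_1^3D_4$ has a $2$-dimensional tensor factor. Elements of $A_1^2$ do not act freely, so this subgroup is not full.

\smallskip
\emph{Case 3. $\bH=A_1^2$ $(p\ge5)$ or $A_1G_2$ $(p\ge3)$.} These are the maximal subgroups of these types, and $V$ has the same composition factors as the respective sums of Weyl modules
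\begin{gather*}
(2,0)+(0,2)+(2,4)+(4,2)+(2,8)+(4,6)+(6,4),\\
(2,00)+(0,01)+(4,10)+(2,20).
\end{gather*}
An involution of $\PGL_2$ has trace $(-1)^k$ on the Weyl module of highest weight $2k$. An involution of $G_2$ has traces $-1,-2,3$ on the modules $10,01,20$, of dimensions $7,14,27$. Let $t_1,t_2$ be involutions in the two factors. In both cases $t_1,t_2,t_1t_2$ have traces $-7,5,-7$. For $A_1G_2$, for instance, the sums are
\[
-1+14+7-27,\qquad 3-2-5+9,\qquad -1-2-1-3.
\]
So $H_0$ misses the class $E_6T_1$.

\smallskip
\emph{Case 4. $p$ is odd and $H_0\ge E\times\mathrm{P}\Omega_8^+(q)$, where $E=2^2$.} Here $V$ is the sum of the Lie algebra of $D_4$ and three modules of dimension $35$, the traceless symmetric squares of the $8$-dimensional modules. The group $E$ acts on these three by its three nontrivial characters. The image $t$ of an element $\mathrm{diag}(-I_2,I_6)\in\Omega_8^+(q)$ has traces $4,11,-5,-5$ on the four summands. So the elements of $tE$ have traces $5,25,-7,-7$, and $H_0$ is full.

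\smallskip
The remaining subgroups are $\LL_2(q^7).7$, ${}^3D_4(q).3$ $(p\ne2)$ and those with $\bH^\circ=A_1$ or $A_2$. They have at most two classes of involutions.
\end{proof}

\section{The groups with socle $E_8(q)$}\label{s:e8}

For odd $p$, we say that an involution has \emph{type A} if its centralizer is $A_1E_7$, and \emph{type B} if it is $D_8$. Let $Q$ be the root lattice. The $2$-torsion of a maximal torus is $Q/2Q$, and an involution in it has type A exactly when it is nonsingular for the quadratic form $(\lambda,\lambda)/2$. In particular, an involution that is a product of $k$ elements $h_\alpha(-1)$, over orthogonal roots, has type A exactly when $k$ is odd. Two commuting semisimple elements of a simply connected group lie in a common torus.

Semisimple elements of order $3$ have traces $-4,5,14,77$, with $f=80,86,92,134$. The first two have centralizers $A_8$ and $A_2E_6$. A semisimple element of order $5$ with $f=48$, that is, with trace $-2$, has centralizer $A_4^2$ \cite{CG}.

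\begin{lem}\label{l:e8}
Let $p$ be odd.
\begin{itemize}
\item[(i)] An involution has type B if it inverts a semisimple element $g$ with $(|g|,f(g))=(3,80)$ or $(5,48)$.
\item[(ii)] Three commuting involutions of type A, whose pairwise products have type B, have a product of type A.
\item[(iii)] Let $R$ be an extraspecial $2$-group, normal in a finite subgroup $X$ of $\G$. If $R/Z(R)$ is a chief factor of $X$ of order at least $16$, then the involution in $Z(R)$ has type B.
\item[(iv)] If $E=2^4$ has all its involutions of type B, then $C(E)^\circ$ is a maximal torus.
\item[(v)] Let $Y$ be a simple subgroup of the subsystem subgroup $A_4^2$, with nontrivial projections to both factors. Then the involutions in any subgroup $\Alt_4$ of $Y$ have type B.
\end{itemize}
\end{lem}

\begin{proof}
(i) The involution acts on $C(g)=A_8$ or $A_4^2$ through the coset of $-1$, so Lemma~\ref{l:weyl}(iii) applies.

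For (ii) and (iii), let $t$ have type A and let $A_t$ be the factor $A_1$ of $C(t)$. Let $x\ne t$ be an involution commuting with $t$. In a common torus, $x$ centralizes $A_t$ if and only if $x$ is orthogonal to $t$. By the quadratic form, this holds if and only if $x$ and $xt$ have different types.

In (ii), call the involutions $t,t',t''$. Then $t'$ and $t''$ centralize $A_t$, so $t't''$ does too, and $tt't''$ has type A. In (iii), suppose that $Z(R)=\langle t\rangle$ with $t$ of type A. Since $\PGL_2(K)$ has $2$-rank $2$, the chief factor acts trivially on $A_t$. But $R$ has a noncentral involution $x$, and $x$ is conjugate to $xt$. This is a contradiction.

(iv) Subgroups of $E$ of orders $2,4,8,16$ have $f=120,56,24,8$. The fixed group of an involutory automorphism of a semisimple group has dimension at least the number of positive roots, with equality only when the automorphism inverts a maximal torus. So the connected centralizers are successively $D_8$, $D_4^2$, $A_1^8$ and a torus.

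(v) The three involutions of a subgroup $\Alt_4<\SL_5(K)$ have a common trace $\tau\in\{1,-3\}$ with $5+3\tau\ge0$. So $\tau=1$, and they are conjugate to $h_\alpha(-1)$. The involutions in (v) are thus products of two such elements.
\end{proof}

\begin{prop}
Theorem~\ref{t:main} holds for $T=E_8(q)$ and $H\in\cC$.
\end{prop}

\begin{proof}
\emph{Case 1. $H$ is standard.} For odd $p$, apply Lemma~\ref{l:rank}. Let $p=2$. If $\Psi$ is nonempty, then it contains $A_1^8$ or spans a sublattice of odd index in $Q$. In every case, $W_H$ contains the reflections in four orthogonal roots that are independent modulo $2Q$. These form a Levi subsystem, so $H_0$ is full by Lemma~\ref{l:weyl}.

\smallskip
\emph{Case 2. $H$ is not standard and $\Psi=A_4^2$ or $A_2^4$.} Here $\s$ permutes the factors of $\bH^\circ$ in cycles of even length. So an involution of $H_0\cap\bH^\circ$ is conjugate to a product of an even number of elements $h_\alpha(-1)$, or $x_\alpha(1)$ if $p=2$, over orthogonal simple roots of $\Psi$. The image of $H_0$ in $\bH/\bH^\circ$ is cyclic and contains $-1$, so all other involutions lie in $[-1]$ by Lemma~\ref{l:weyl}(iii). Thus $H_0$ misses type A if $p$ is odd, and misses the class $A_1$ if $p=2$.

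\smallskip
\emph{Case 3. $H$ is not standard and $\Psi=D_4^2$ or $\Psi$ is empty.} If $\Psi$ is empty, then the eigenvalues of $w$ are primitive $d$th roots of unity, where $d\in\{3,4,5,6,10,12,15,30\}$, and $d$ determines the class of $w$ in $W$. If $5\mid d$, then $|\bT_\s|$ is odd and $C_W(w)$ has a unique involution, so $H_0$ has one class.

For the other cases, write
\[
Q=\{(x,y)\in D_4^*\oplus D_4^*: x-y\in D_4\},
\]
where $D_4$ denotes the root lattice and $D_4^*$ its dual. Let $\tau\in W$ interchange the two coordinates. It negates the $24$ roots $(x,-x)$, so it has type $D_4$. Let $c\in W$ act in both coordinates as a Coxeter element of $W(F_4)=\Aut(D_4)$. The powers of $c$ realize $d=3,4,6,12$. For $\Psi=D_4^2$, the group $\langle\tau,c\rangle$ maps onto the cyclic subgroup of order $6$ in $\bH/\bH^\circ=\Sym_3\times2$, and this accounts for all the maximal subgroups in \cite{LSS}. So we may always take $w\in\langle\tau,c\rangle$. Then $w$ commutes with $\tau\in W_H$, and for odd $p$ Lemma~\ref{l:d4} shows that $H_0$ is full.

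Let $p=2$. The subgroup ${}^3D_4(q)^2$ is full: take the classes $A_1$ and $A_1^3$ in one factor, and their products with a root element of the other. We claim that the other subgroups contain no root element. A root element has $58$ Jordan blocks of size $2$ on $V$.

If $\Psi$ is empty, then no reflection commutes with $w$. Any other involution of $W$ fixes at most $72$ roots, so its lifts have at least $84$ such blocks.

If $H_0$ has type $D_4(q^2)$ or ${}^3D_4(q^2)$, then the quotient of $V$ by the Lie algebra of $\bH$ is a sum of three modules $8\otimes8$. An involution of $H_0$ that interchanges two of them has at least $64$ blocks. One that preserves all three and interchanges the two factors $D_4$ has $28$ blocks on each. Any other lies in $\bH^\circ$ and has both components nontrivial. Each component has at least two blocks on each $8$-dimensional module, so the involution has at least $24$ blocks on each summand. This proves the claim.

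\smallskip
\emph{Case 4. $\bH=G_2F_4$, or $p$ is odd and $\bH=A_1G_2^2.2$.} For odd $p$, Lemma~\ref{l:rank} applies, since both finite forms of the second group contain $\LL_2(q)\times G_2(q)\times2$. For $p=2$, the subgroup $F_4(q)<E_6$ meets $A_1$, $A_1^2$ and $A_1^3$. Multiplying the last by a long root element of $G_2$, which centralizes $E_6$, gives $A_1^4$. So $H_0$ is full.

\smallskip
In all remaining cases $p$ is odd.

\smallskip
\emph{Case 5. $\bH=A_1$, $F_4$ $(p=3)$ or $B_2$ $(p\ge5)$, or $H_0=\mathrm{ASL}_3(5)$.} We show that $H_0$ is not full. The first and last groups have one class of involutions.

For $F_4$, the composition factors of $V$ have dimensions $52$ and $196$ \cite{CST}. So $\chi$ is the character of the exterior square of the $25$-dimensional module, minus the adjoint character. On the two classes it takes the values $-12+4$ and $12-20$, both equal to $-8$.

For $B_2=\SO_5$, the module $V$ has the composition factors of the Weyl modules $02,06,32$. Their dimensions are $10,84,154$, and their Casimir values $(\nu,\nu+2\rho)$ are $6,30,30$. Let $\lambda=(\lambda_1,\lambda_2)\in\mathbb{Z}^2$ be a cocharacter of $\SO_5$. Summing the squares of its weights on $V$ in two ways gives
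\[
60(\lambda,\lambda)=\tfrac1{10}(10\cdot6+84\cdot30+154\cdot30)(\lambda_1^2+\lambda_2^2),
\]
where the left side is computed in $Q$. So $(\lambda,\lambda)=12(\lambda_1^2+\lambda_2^2)$, and every involution has type B.

\smallskip
\emph{Case 6. $\bH=A_1\times A_2.2$ $(p\ge5)$.} Here $V$ has the composition factors of
\[
(6,11)+(4,30)+(4,03)+(2,22)+(2,00)+(0,11).
\]
Let $t\in H_0\cap A_1$ be an involution, lying in a torus $T_1<A_1$. The weight spaces $V_0,V_{\pm2},V_{\pm4},V_{\pm6}$ of $T_1$ have dimensions $64,56,28,8$, so $\chi(t)=-8$.

Let $\gamma\in H_0$ be a graph involution of $A_2$ that centralizes $A_1$. It has trace at least $-2$ on each of $V_{\pm4}$, which have composition factors $11,30,03$. It lies in $C(T_1)$, a Levi subgroup of dimension $64$ and hence of type $A_7T_1$. So its trace on $V_0$ is that of an inner automorphism of $\mathfrak{gl}_8$ of order at most $2$, and is nonnegative. Now $\chi(\gamma)+\chi(\gamma t)$ is twice the trace of $\gamma$ on $V_0\oplus V_4\oplus V_{-4}$, so it is at least $-8$. Thus $\gamma$ or $\gamma t$ has type A, and $H_0$ is full.

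\smallskip
\emph{Case 7. $\bH=A_1\times\Sym_5$, or $H$ is the Borovik subgroup.} Here $p\ge7$, and in the second case $H_0\ge\Alt_5\times\Sym_6$. The subgroups $A_1$, $\Alt_5$ and $\Alt_6$, in their respective cases, have finite centralizers \cite{Bor,LS90}. An element $g$ commuting with one of them has $Z(C(g))$ finite, so $C(g)$ is semisimple.

Take $g$ of order $6$ in $\Sym_5$ or $\Sym_6$. Then $C(g)=A_1A_2A_5$, and $g^3$ is the central involution of the factor $A_1$, of type A. Next take $g$ of order $5$ in $\Sym_5$ or $\Alt_5$. Then $C(g)=A_4^2$ contains $Y=A_1$ or $\Alt_6$. Both projections of $Y$ are nontrivial, since $C(Y)$ is finite. So Lemma~\ref{l:e8}(v) gives involutions of type B, and $H_0$ is full.

\smallskip
\emph{Case 8. $H_0=2^{5+10}.\LL_5(2)$.} This is $N_{\G}(E)$, where $E=2^5$ has all its involutions of type B and $f(E)=0$ \cite{CLSS}. By Lemma~\ref{l:e8}(iv), the connected centralizer of a hyperplane of $E$ is a maximal torus, which the other elements of $E$ invert. So $H_0$ contains the $2$-torsion of this torus, and Lemma~\ref{l:rank} applies.
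\end{proof}

Now let $H\in\cS$, with socle $S$. By \cite{CrAlt,CrMed,LS98,LS99,Litt}, the group $S$ is one of the following:
\begin{itemize}
\item $\LL_2(p^e)$ with $7\le p^e\le2624$;
\item $\LL_2(r)$ with $r\in\{7,8,9,11,13,16,17,19,25,29,31,32,41,49,61\}$, where $p\nmid r$ and $(r,p)\ne(9,5)$;
\item $\Alt_7$ $(p\ne2)$, $\LL_3(3)$, $\UU_3(3)$, $\LL_3(5)$ $(p\ne5)$, $\UU_4(2)$ $(p\ne3)$, ${}^3D_4(2)$ or ${}^2F_4(2)'$ $(p=3)$;
\item $\mathrm{M}_{11}$, $\mathrm{Th}$, ${}^2B_2(8)$ or ${}^2B_2(32)$, whose automorphism groups have one class of involutions;
\item $\mathrm{J}_3$, $\UU_3(4)$, $\UU_3(8)$, $\LL_3(4)$, $\PSp_4(5)$ or $\LL_4(5)$, with $p=2$.
\end{itemize}

\begin{prop}
If $p=2$, then $H_0$ is not full.
\end{prop}

\begin{proof}
Suppose that $H_0$ is full. It has at least four classes of involutions, so $S$ is $\LL_3(4)$, $\UU_4(2)$, $\PSp_4(5)$ or $\LL_4(5)$. Let $u\in H_0$ be a root element.

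If $S=\LL_3(4)$, then some four conjugates of $u$ generate a subgroup containing $S$ \cite{GS}. Since $4\cdot58<248$, this contradicts \eqref{e:nofix}.

For the other groups, we first note that $u$ inverts no element $g$ of order $5$ that is conjugate to $g^2$. Indeed, $g=u\cdot ug$ would lie in a root $\SL_2$, and so its nontrivial eigenvalues on $V$ would have the unequal multiplicities $56,56,1,1$.

Let $S=\PSp_4(5)$ or $\LL_4(5)$. Then $5$ divides $|C_S(u)|$, so by the Borel--Tits theorem $u$ normalizes a proper parabolic subgroup $P$ of $S$. For $\LL_4(5)$ we may assume that $P$ is not a Borel subgroup, since otherwise $u$ also normalizes the stabilizer of a $2$-space. The centralizer of $O_5(P)$ in $\Aut(S)$ is a $5$-group, so $u$ inverts an element $g\in O_5(P)$ of order $5$. In $\LL_4(5)$, the element $g$ is not regular, and so is conjugate to $g^2$. The group $\PSp_4(5)$ has only two classes of involutions, so in that case $H_0=\SO_5(5)$, where every unipotent element is conjugate to its square. Both cases are thus impossible.

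Let $S=\UU_4(2)$, with $\Aut(S)=W(E_6)$. A product of two or three orthogonal reflections inverts an element of order $5$, and these elements form one class. So $u$ lies in one of the other two classes, of sizes $36$ and $45$. For each conjugate $u'$ of $u$ under $H$, write $u'=x_\alpha(1)$ relative to a suitable torus, with root vector $e_\alpha$. Let $M$ be the span of the resulting lines $Ke_\alpha$. For $v\in V$ we have
\[
x_\alpha(c)v\in v+c[e_\alpha,v]+Ke_\alpha.
\]
As $M$ contains $e_\alpha$ and is invariant under $x_\alpha(1)$, it is invariant under the whole root subgroup. So its stabilizer has positive dimension and is stable under $H$ and $\s$. Since $H\in\cS$, the stabilizer is $\G$. This is absurd, as $0<\dim M\le45$.
\end{proof}

\begin{lem}\label{l:l2}
Let $p$ be odd and $S=\LL_2(r)$, where $p\nmid r$. If $H_0$ is full, then $r=9$ and $\Sym_6\le H_0$.
\end{lem}

\begin{proof}
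Since $H_0$ has at least two classes of involutions, either $r$ is odd and $\PGL_2(r)\le H_0$, or $H_0$ contains an involutory field automorphism. Let $t\in H_0$ have type A. We use the notation of Lemma~\ref{l:gos}.

Suppose first that $r$ is odd and $t\in\PGL_2(r)\le H_0$. Then $t$ is conjugate into $A$ or $D$, and \eqref{e:law} gives
\[
f(A)+f(D)\ge\min\big\{d_{(r+1)/2}(A_1E_7)+d_{r-1}(E_8),\ d_{r+1}(E_8)+d_{(r-1)/2}(A_1E_7)\big\}.
\]
The exponents are $1,1,5,7,9,11,13,17$ for $A_1E_7$, and $1,7,11,13,17,19,23,29$ for $E_8$. We obtain the following lower bounds. The bound on $f(U)$ is $d_r(E_8)$ for $r=7,11,13$, and $(248-8\cdot4)/9$ for $r=9$.
\[
\begin{array}{c|cccccccccc}
r&7&9&11&13&17&19&25&29&31&\ge41\\ \hline
f(A)+f(D)&74&58&46&40&32&28&22&18&18&16\\
f(U)&36&24&24&20&0&0&0&0&0&0
\end{array}
\]
Every column violates the inequality $f(A)+f(D)\le2(248-f(U))/(r-1)$.

So $H_0$ contains an involutory field automorphism, and $t$ is an inner or field automorphism. If $r=9$ we are done, so let $r\in\{16,25,49\}$. Now take $A$ and $D$ in $S$. Then
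\[
(|A|,\,d_{|A|}(E_8),\,|D|)=(17,16,15),\quad(13,20,12),\quad(25,10,24)
\]
respectively. The inequality $f(A)\le(248-f(U))/|D|$ forces $f(U)\le8$. For odd $r$, the group $U$ lies in a torus. For $r=16$, its involutions must have type B, and Lemma~\ref{l:e8}(iv) applies. So in each case $C(U)^\circ$ is a maximal torus, $f(U)=8$ and $f(A)=240/|D|$.

The group $D$ permutes the nontrivial characters of $U$ freely, so it permutes the $240$ roots of this torus freely. An element of $W$ of order $3$ or $5$ that fixes no root has no eigenvalue $1$. Hence each $g\in D$ of order $\ell\in\{3,5\}$ with $\ell\ne p$ satisfies $f(g)=240/\ell$.

The involution $t$ inverts an element of order $3$, which is conjugate into $D$. So $p=3$ by Lemma~\ref{l:e8}(i). If $r=16$, then $t$ also inverts a conjugate of an element of order $5$ in $D$, and the same lemma gives a contradiction. If $r=25$, then $t$ inverts a conjugate of some $g\in U$ of order $5$. The values of $f$ on the six subgroups of order $5$ in $U$ are at least $48$, and their sum is $5f(U)+248=6\cdot48$. So $f(g)=48$, again a contradiction. Finally let $r=49$. Then $N_{H_0}(A)$ induces a group of order $4$ on $A$, which permutes the nontrivial characters of $A$ freely. Thus $4$ divides $248-f(A)=238$, which is false.
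\end{proof}

\begin{prop}\label{p:e8odd}
Let $p$ be odd, and suppose that $S$ is not of the form $\LL_2(r)$. If $H_0$ is full, then $H_0=\LL_3(3).2$ and $p=13$.
\end{prop}

\begin{proof}
We go through the remaining socles. Apart from the stated exception, we show that every involution of $H_0$ has type B.

\smallskip
\emph{Case 1. $S=\Alt_7$.} By \cite[Theorem 4]{CrAlt}, in the form quoted in \cite{BK}, the composition factors of $S$ on $V$ are
\[
\begin{array}{ll}
p=3: & 15^4,13^6,(10,10^*)^5,1^{10}\\
p=5: & 35^4,15^4,10,10^*,8^2,6^2\\
p=7: & 35^3,21,14_a,14_b^2,10^7,5^2\quad\text{or}\quad35^4,14_a^2,10^6,5^4\\
p\ge11: & 35^4,15^4,14_a^2,10,10^*.
\end{array}
\]
So a $5$-cycle has trace $-2$ if $p\ne5$, and an element of cycle type $3^2$ has trace $-4$ if $p=5$. A product of two or three disjoint transpositions inverts elements of both kinds, so it has type B by Lemma~\ref{l:e8}(i). By Lemma~\ref{l:e8}(ii), a transposition then has type B too.

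\smallskip
\emph{Case 2. $S=\LL_3(5)$.} A transvection $z$ is a commutator in its centralizer, so it lies in the centre of $C(z)'$. Hence it lies in the product of the centres of the factors of type $A_4$, and it follows that $C(z)=A_4^2$. Every involution of $\Aut(S)$ inverts a transvection, so Lemma~\ref{l:e8}(i) applies.

\smallskip
\emph{Case 3. $S=\LL_3(3)$ or $\UU_3(3)$, with $p\ge5$.} There are two classes of involutions in $\Aut(S)$. A graph involution $\gamma$ centralizes $\SO_3(3)$, which contains a regular unipotent element $g$ and an involution $t$ inverting it. So both $t$ and $t\gamma$ invert $g$, and it suffices to show that $f(g)=80$. Suppose not, so that $\chi(g)\ge5$.

Let $U=3^{1+2}$ be a Sylow $3$-subgroup, with centre $Z=\langle z\rangle$. All traces of elements of order $3$ are congruent to $5$ modulo $9$. Since $27f(U)$ is the sum of the traces on $U$, we get $\chi(z)\equiv5\pmod{27}$, and so $\chi(z)=5$. Thus $f(Z)=86$ and $f(U)\ge14$.

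For $\UU_3(3)$, Lemma~\ref{l:gos}(ii) now gives $f(A)+f(B)\le36=d_7(E_8)$, so $f(B)=0$. The cyclic group $B/U$ therefore has finitely many fixed points on the reductive group $C(U)^\circ$. By \cite[10.12]{St}, this group is solvable, and hence is a torus. But its dimension is at least $14$.

For $\LL_3(3)$ we may assume $p\ne13$, so $p\nmid|S|$. The maximal cyclic subgroups of $S$ are the conjugates of $Z_{13}$, $Z_8$, $Z_6$ and $\langle g\rangle$, with normalizers of orders $39,16,12,18$. A transvection lies in nine of them, an involution in seven, and any other nontrivial element in one. Averaging $\chi$ over $S$ gives
\[
f(S)=\tfrac13f(Z_{13})+\tfrac16f(g)-\tfrac29f(z)-\tfrac{248}{36}+\Big[\tfrac12f(Z_8)+\tfrac12f(Z_6)-\tfrac14f(t)\Big].
\]
Since $f(Z_{13})\ge20$ and $f(g)\ge86$, the terms before the bracket sum to at least $-5$. By \eqref{e:law}, the bracket is at least $15+20-30=5$ if $t$ has type B, and at least $17+22-34=5$ if $t$ has type A. Equality is impossible, because $f(Z_6)$ is the dimension of an involution centralizer in $A_2E_6$, and so is neither $40$ nor $44$. Hence $f(S)>0$, contrary to \eqref{e:nofix}.

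\smallskip
\emph{Case 4. $S=\LL_3(3)$ or $\UU_3(3)$, with $p=3$.} By \cite[Propositions 8.1, 8.2]{CrMed}, in the form quoted in \cite{BK}, the multiplicities of the composition factors of $S$ on $V$ form one of the rows below. The first three rows are for $\LL_3(3)$.
\[
\begin{array}{cccccc}
27&15,15^*&7&6,6^*&3,3^*&1\\ \hline
0&5&8&1&3&12\\
0&3&10&3&7&10\\
1&4&8&1&4&9\\
0&4&8&3&5&6\\
1&4&6&2&5&5
\end{array}
\]
An inner involution has traces $3,-2,-1,4,-2,1$ on the six columns, for a total of $-8$ in each row. A graph involution interchanges dual pairs, and has traces $\pm3,\pm1,\pm1$ on $27,7,1$. So its trace on $V$ is at most $20$.

\smallskip
\emph{Case 5. $S=\UU_4(2)$, with $p\ge5$.} The involutions of $\Aut(S)=W(E_6)$ are represented by the products $t_k$ of $k$ orthogonal reflections, for $1\le k\le4$, and $t_2,t_4\in S$. Lemma~\ref{l:e8}(iii), applied to $R=O_2(C_S(t_4))=2^{1+4}_+$, shows that $t_4$ has type B. Let
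\[
M=W(D_5)'=E{:}\Alt_5,
\]
a maximal subgroup of index $27$ in $S$. The group $E=2^4$ contains ten conjugates of $t_2$ and five of $t_4$.

Suppose that $t_2$ has type A. Then the types define a nondegenerate quadratic form of minus type on $E$. Choose a four-group $F<E$ whose involutions all have type A. Then $C(F)=E_6T_2.2$ with $F<T_2$. An element outside $E_6T_2$ inverts $T_2$, so it is conjugate to all its multiples by $F$. As the type is constant on no coset of $F$ in $E$, we get $E\le E_6T_2$. So $E$ is the product of $F$ and a four-group in the simply connected group $E_6$, and hence $E$ lies in a torus.

By Witt's theorem, $E$ is the $2$-torsion of a maximal torus in a subsystem subgroup $X=A_4$. The derived group of $C(E)^\circ$ is the complementary subgroup $X^*=A_4$, so the perfect group $M$ lies in $XX^*$. The involutions of $\Alt_5$ are conjugate to $t_2$, so Lemma~\ref{l:e8}(v) forces $M\le X$. Thus $f(M)\ge\dim X^*=24$.

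Since $M$ has odd index, we may assume $R\le M$. Then $R$ is an irreducible subgroup of $\SO_4<\SL_4<X$. The restriction of $V$ to $A_3D_5$ is
\[
(15,1)+(1,45)+(6,10)+(4,16)+(4^*,16^*),
\]
so $f(R)=45$. Now $N_S(R)\not\le M$, so $R$ lies in a second conjugate of $M$. Since $24+24>45$, the two conjugates have a common nonzero fixed vector. They generate $S$, and this contradicts \eqref{e:nofix}.

So all involutions of $S$ have type B. If $t_1$ or $t_3$ lies in $H_0$ and has type A, then both do, by Lemma~\ref{l:e8}(ii) applied in the group generated by four orthogonal reflections. Take a reflection $t\in W(D_5)$, and put $E_0=C_E(t)$, of order $8$. All elements of $tE_0$ have type A, so $t$ has trace $24$ on the $24$-dimensional space $C_V(E_0)$. Thus $t$ acts trivially on $C_V(E)$. By Lemma~\ref{l:e8}(iv), it lies in the maximal torus $C(E)^\circ$. This is a contradiction, since $t$ does not centralize $E$.

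\smallskip
\emph{Case 6. $S={}^3D_4(2)$.} All involutions of $\Aut(S)$ lie in $S$, in two classes. A long root involution has centralizer $2^{1+8}{:}\LL_2(8)$, so it has type B by Lemma~\ref{l:e8}(iii). By \cite{Mal95}, the group $S$ is generated by elements $t,x,y$ of orders $2,3,7$ with product $1$. Scott's inequality \cite{Scott} and \eqref{e:nofix} give $f(t)+f(x)+f(y)\le248$. So $f(t)\le248-80-36<136$, and $t$ has type B. Finally, $t$ is not a long root element of $S$: its three conjugates under $\langle x\rangle$ generate $S$, whereas three long root elements fix a nonzero vector in the $8$-dimensional module.

\smallskip
\emph{Case 7. $S={}^2F_4(2)'$, with $p=3$.} Again all involutions lie in $S$. The irreducible Brauer characters of degree at most $248$ take the following values on the two classes. The last column names the total multiplicity in $V$ of the characters of each degree.
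\[
\begin{array}{cccc}
\text{degree}&\mathtt{2A}&\mathtt{2B}&\\ \hline
1&1&1&k\\
26&-6&2&a\\
27&-5&3&b\\
77&13&-3&c\\
124&-4&-4&d
\end{array}
\]
Hence $248-\chi(\mathtt{2B})=24(a+b)+80c+128d$. If $\chi(\mathtt{2B})=-8$, then the only solution of dimension at most $248$ is $d=2$, and both classes have type B.

Otherwise $(a+b,c,d)=(6,1,0)$ or $(4,0,1)$, so $k\ge9$ and $c\le1$. The modules of dimension $27$ are projective, so they split off; let $V_0$ be a complement. The group $S$ has a subgroup $E=2^5$ with $11$ involutions in $\mathtt{2A}$ and $20$ in $\mathtt{2B}$ \cite{Par}. By the table, $\dim C_{V_0}(E)=k+5c$. The centralizers of two distinct $\mathtt{2A}$-elements of $E$ are distinct maximal subgroups of $S$, of order prime to $3$, and they contain $E$. Each fixes a subspace of $C_{V_0}(E)$ of dimension at least $k$, and by \eqref{e:nofix} these subspaces meet trivially. So $2k\le k+5c$, a contradiction. (This last step follows an idea of Alperin and Gorenstein \cite{AG}.)
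\end{proof}

The largest odd prime power not exceeding $2624$ is $2621$, so the proof of Theorem~\ref{t:main} is complete.

\section{The tables}\label{s:tab}

An entry applies whenever it occurs as $H\cap T$. We omit some conditions that only determine when the subgroup exists and is maximal; these are in the sources listed in Section~\ref{s:prel}. In the rows for $E_6^\e(q)$ we put $e=(3,q-\e)$.

\begin{table}[ht]
\renewcommand\thetable{A}
{\small
\[
\begin{array}{lll}\hline
T&H_0&\text{Conditions}\\ \hline
{}^2F_4(q)'&3^{1+2}{:}\mathrm{D}_8,\ 13{:}6&q=2\\
&\PGU_3(q).2,\ \SU_3(q).2,\ (q+1)^2{:}\GL_2(3)&q\ge8\\
&(q^2\pm\sqrt{2q^3}+q\pm\sqrt{2q}+1){:}12&q\ge8\\[1mm]
{}^3D_4(q)&(q^4-q^2+1).4,\ (q^2\pm q+1)^2.\SL_2(3),\ \PGL_3^\pm(q)&p=2\\[1mm]
F_4(q)&{}^3D_4(q).3&\text{all }q\ \dagger\\
&\PGL_2(q),\ G_2(q),\ \mathrm{ASL}_3(3)&p\ne2\\
&{}^2F_4(q),\ \Sp_4(q^2).2,\ (\SL_3^\pm(q)\circ\SL_3^\pm(q)).(3,q\mp1).2&p=2\\
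&(q^2\pm q+1)^2.(3\times\SL_2(3))&p=2\\
&(q^4-q^2+1).12,\ (q^2+1)^2.(\SL_2(3){:}4)&p=2\\[1mm]
E_6^\e(q)&\LL_3^\e(q^3).3,\ G_2(q),\ ({}^3D_4(q)\times(q^2+\e q+1)/e).3&\\
&((q^2+\e q+1)^3/e).(3^{1+2}.\SL_2(3))&\\
&\PGL_3^\pm(q).2,\ 3^{3+3}{:}\SL_3(3)&p\ge5\\[1mm]
E_7(q)&P_2,\ P_5,\ P_7&q\equiv3\ (4)\\
&\LL_2(q^7).7&\\
&(\LL_2(q^3)\times{}^3D_4(q)).3&p=2\ \dagger\\
&\LL_2(q)\times G_2(q)&p\ge3\ \dagger\\
&{}^3D_4(q).3&p\ge3\\
&\LL_2(q)\times\PGL_2(q),\ \PGL_3^\pm(q)\text{ or }\PGL_3^\pm(q).2&p\ge5\\
&\LL_2(q)&p\ge17\\[1mm]
E_8(q)&\SU_5(q^2).4,\ \PGU_5(q^2).4,\ \UU_3(q^2)^2.8,\ \UU_3(q^4).8&\\
&(q^4\pm q^3+q^2\pm q+1)^2.(5\times\SL_2(5))&\\
&(q^8\pm q^7\mp q^5-q^4\mp q^3\pm q+1).30&\\
&\Omega_8^+(q^2).(\Sym_3\times2),\ {}^3D_4(q^2).6&p=2\\
&(q^2\pm q+1)^4.2.(3\times\UU_4(2))&p=2\\
&(q^4-q^2+1)^2.(12\circ\GL_2(3)),\ (q^2+1)^4.(4\circ2^{1+4}).\Alt_6.2&p=2\\
&F_4(q)&p=3\\
&\SO_5(q)&p\ge5\\
&\PGL_2(q)&p\ge23\\
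&\mathrm{ASL}_3(5)&p\ne2,5\\ \hline
\end{array}
\]}
\caption{Members of $\cC$ for which $T$ is not $2$-elusive}\label{tab:A}
\end{table}

\begin{table}[ht]
\renewcommand\thetable{B}
{\small
\[
\begin{array}{lll}\hline
T&H_0&\text{Conditions}\\ \hline
G_2(q)&\mathrm{J}_2&q=4\\
&\mathrm{J}_1,\ \UU_3(3).2,\ \LL_2(13),\ \LL_2(8)&p\ne2\\
{}^2F_4(q)'&\Alt_6.2^2&q=2\\
F_4(q)&\LL_4(3).2_2&q=2\\
&{}^3D_4(2).3&q=p\ge3\\
E_6^\e(q)&{}^2F_4(2)&q=p\equiv\e\ (4)\\
&\Omega_7(3),\ \mathrm{Fi}_{22}&(\e,q)=(-,2)\\ \hline
\end{array}
\]}
\caption{Members of $\cS$ for which $T\ne E_8(q)$ is $2$-elusive}\label{tab:B}
\end{table}

\begin{table}[ht]
\renewcommand\thetable{C}
{\small
\[
\begin{array}{ll}\hline
H_0&\text{Conditions}\\ \hline
\Sym_6,\ \Alt_6.2^2&p\ge7\\
\LL_3(3).2&p=13\\ \hline
\end{array}
\]}
\caption{The further open cases for $T=E_8(q)$}\label{tab:C}
\end{table}

\clearpage
\end{document}
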